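\documentclass[11pt]{llncs}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{textcomp}
\usepackage[left=2.5cm,top=3cm,right=2.5cm,bottom=3cm]{geometry}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\cent}{\mbox{\textcent}}
\newcommand{\dollar}{\$}
\newcommand{\QR}{1QFA$^{\circlearrowleft}$}
\newcommand{\PR}{1PFA$^{\circlearrowleft}$}
\newcommand{\QReset}{2QFA$^{\curvearrowleft}$}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}

\title{Power and runtime of two-way probabilistic and quantum finite automata of constant size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\pagenumbering{arabic}

\begin{abstract}
We determine the families of unary languages that two-way automata with a
constant number of states can recognize by a change of transition amplitudes
alone, a phenomenon that Yakary{\i}lmaz and Say demonstrated with three
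examples. For quantum automata with a classical head, a size independent of
both the language and the error bound suffices if and only if the languages are
Boolean combinations of boundedly many thresholds and residue classes. For
probabilistic automata, the moduli must be bounded as well. We also characterize
the families for which quantum automata achieve one-sided error, and recognize
all of them in expected time $O(|w|^{1+\delta})$, for any $\delta>0$, with a
constant that does not depend on the member of the family. With a classical
head, $\delta$ cannot be zero for any infinite family. With a quantum head,
an infinite family is recognized within one worst-case linear time bound.
\end{abstract}

%-----------------------------------------------------------------------------%
\section{Introduction}
%-----------------------------------------------------------------------------%

Once the alphabet, the number of states and the error bound are fixed, one-way
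probabilistic and quantum finite automata (1PFA's and 1QFA's) recognize only
finitely many languages. So do two-way nondeterministic automata (2NFA's).
Yakary{\i}lmaz and Say \cite{YS10} discovered that two-way probabilistic and
quantum automata (2PFA's and 2QFA's) are different. They showed that
\[
 A_m=\{ua \mid |u|\le m\},\qquad B_m=\{a^n \mid m \text{ divides } n\},\qquad
 C_m=\{w \mid |w|=m\}
\]
are recognized, for every $m$ and every error bound $\epsilon>0$, by one-way
quantum automata with restart (\QR's) that have at most seven states. The error
is one-sided for $B_m$ and $C_m$, and the machines for $A_m$ can be made
classical. The price is a runtime that grows with $m$. Their bounds on input $w$
are $O(\epsilon^{-2m}|w|)$, $O(\frac1\epsilon m^2|w|)$ and
$O(\frac1\epsilon 2^m|w|)$, respectively.

Further examples were given by Zheng et al.\ \cite{ZQGLM13}, using the two-way
automata with quantum and classical states (2QCFA's) of Ambainis and Watrous
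\cite{AW02}. Zheng, Gruska and Qiu \cite{ZGQ14} recognized $B_m$ and $C_m$ with
one qubit and a constant number of classical states, in time
$O(\frac1\epsilon m^2|w|)$ and $O(\frac1\epsilon m^2|w|^4)$. Both papers prove
lower bounds on the size of polynomial-time 2PFA's. These results concern
individual families. We ask which families can be recognized in this manner, and
whether the runtime must depend on the member of the family.

Our main result answers the first question for unary languages, with no
assumption about runtime. One number of states serves for all languages of a
family and all error bounds, as it does in \cite{YS10}, exactly when the
languages are Boolean combinations of boundedly many conditions $n\le t$ and
$n\equiv s \pmod m$ on the input length $n$. This holds for both \QR's and
2QCFA's. For 2PFA's, the exact condition is the same with the moduli bounded, and
it is necessary even if only one error bound is required. This is a uniform
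version of the theorem of Ka\c{n}eps \cite{Ka91} that the unary languages of
bounded-error 2PFA's are regular. We show by an example that the quantum
statement becomes false if only one error bound is required. Over larger
alphabets, we obtain necessary conditions. Along the way, we prove that one-way
probabilistic automata with restart (\PR's) simulate all 2PFA's, which answers a
question in \cite{YS10,YS11}.

Concerning the second question, we characterize the unary families that
constant-size quantum automata recognize with one-sided error, and show that each
of them can be recognized within a single time bound
$O(\frac1\epsilon|w|^{1+\delta})$. For $B_m$ and $C_m$, we use $O(1/\delta)$
states and time $O(\frac1\epsilon|w|\min(|w|,m)^{\delta})$. A positive $\delta$
is unavoidable when the head is classical, and \QR's of constant size need
exponential time for $A_m$. In \cite{YS10}, the dependence of the runtime on $m$
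is explained by a theorem of Dwork and Stockmeyer \cite{DS90} on linear-time
2PFA's, and a quantum analogue is asked for. Remscrim \cite{Re21} proved an
analogue of the underlying lemma for 2QCFA's. We show that the theorem fails for
the automata of Kondacs and Watrous \cite{KW97} (2KWQFA's), even for finite
languages: constant size and one linear time bound suffice for an infinite family.

Section 2 fixes the models and collects some tools. Section 3 contains the
simulation of 2PFA's and the key lemmata on recurrence sequences. The main
characterizations are in Section 4. Section 5 deals with one-sided error and
runtime, and Section 6 lists what remains open.

%-----------------------------------------------------------------------------%
\section{Preliminaries}
%-----------------------------------------------------------------------------%

\subsection{Definitions}

We use the models of \cite{YS10}, with arbitrary real probabilities and complex
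amplitudes. The input $w\in\Sigma^*$ is written as $\cent w\dollar$ on the squares
$0,\dots,|w|+1$.

A 2KWQFA is specified by a unitary operator $\mathsf U_\sigma$ on the span of its
states for each tape symbol $\sigma$, and a head direction for each target state.
Its tape is circular, and its head may be in superposition. A measurement after
each step decides whether it accepts, rejects or continues. A \QReset{} also has
reset states, each labelled with a nonhalting state $q$. When the label $q$ is
observed, the computation goes on from state $q$ on square $0$. A \QR{} is a
\QReset{} that always moves right and resets only to its initial state, and a
\PR{} is its probabilistic counterpart. A \emph{round} lasts from a start or reset
until the next reset or halt.

A 2QCFA has classical states, a classical head and a finite quantum register. The
classical state and the scanned symbol select a quantum operation, whose classical
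outcome determines the next state and move. The heads of 2QCFA's and 2PFA's do not
move past the end-markers. The \emph{size} of a machine is its number of states,
counting both classical states and quantum basis states for a 2QCFA.

A machine recognizes $L$ with \emph{error bound} $\epsilon$ if it gives the correct
answer with probability at least $1-\epsilon$ on every input. We always take
$0<\epsilon<\frac12$. The error is \emph{one-sided} if members of $L$ are accepted
with probability $1$.

\begin{definition}
A family of languages is \emph{tunable} for a model if there are $k$ and $\epsilon$
such that each member is recognized with error bound $\epsilon$ by a machine of
size at most $k$. It is \emph{strongly tunable} if one $k$ works for every
$\epsilon$.
\end{definition}

Thus \cite{YS10} proves that $\{A_m\}$, $\{B_m\}$ and $\{C_m\}$ are strongly
tunable for \QR's. As noted there, the sizes of 1PFA's, 1QFA's and 2NFA's are
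unbounded on any infinite family, for a fixed alphabet and error bound.

We identify unary languages with subsets of $\NN=\{0,1,\dots\}$. A \emph{section}
of a language $L\subseteq\Sigma^*$ is a set $\{n \mid uv^nu'\in L\}$, where
$u,v,u'\in\Sigma^*$. A \emph{threshold} is a set $\{n \mid n\le t\}$ with
$t\in\NN$, and a \emph{residue class} is a set $\{n \mid n\equiv s \pmod m\}$.

\begin{definition}
A set $S\subseteq\NN$ is
\begin{enumerate}
\item \emph{$r$-simple} if it is a Boolean combination of at most $r$ sets, each a
threshold or a residue class;
\item \emph{$r$-elementary} if, in addition, all the moduli can be taken to be at
most $r$;
\item an \emph{$r$-union} if it agrees, for $n\ge r$, with a union of at most $r$
sets, each a singleton or a residue class.
\end{enumerate}
\end{definition}

A \emph{series of dimension $K$} over a field is a function
$f(\sigma_1\cdots\sigma_n)=y^{T}A_{\sigma_n}\cdots A_{\sigma_1}x$, where the
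$A_\sigma$ are $K\times K$ matrices and $x,y$ are vectors. The sequence
$f(uv^nu')$ then satisfies a linear recurrence of order $K$. The \emph{roots} of a
recurrence are those of its characteristic polynomial. A sequence $y^TA^nx$ in
which $A$, $x$ and $y$ have nonnegative real entries is a \emph{nonnegative
sequence of dimension $K$}.

\subsection{Basic facts}

Suppose that a round of a one-way machine with restart accepts $w$ with
probability $f$ and rejects it with probability $g$, where $f+g>0$. Then $w$ is
accepted with overall probability $f/(f+g)$, and the expected runtime lies between
$1/(f+g)$ and $(|w|+2)/(f+g)$. A \QR{} of size $k$ can be simulated exactly by a
2QCFA of size $O(k)$ with constant slowdown \cite{YS10}.

We need Schmidt's uniform version of the Skolem--Mahler--Lech theorem.

\begin{lemma}[\cite{Sc00}; see also \cite{AV11}]\label{lem:schmidt}
There is a function $Z$ with the following property. If a sequence
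$(h(n))_{n\in\ZZ}$ over a field of characteristic zero satisfies a linear
recurrence of order at most $K$ with nonzero roots, then its zero set is a union of
at most $Z(K)$ singletons and residue classes of $\ZZ$.
\end{lemma}

All our \QR's will be described as follows. A \emph{test of dimension $d$} consists
of a nonzero vector $x\in\CC^d$, a $d\times d$ matrix $D$ of operator norm at most
$1$, and a matrix $Y_o$ with $d$ columns for each of finitely many
\emph{outcomes} $o$. On input $n$, outcome $o$ has \emph{amplitude} $Y_oD^nx$ and
\emph{weight} $p_o(n)=\|Y_oD^nx\|^2$. The tensor product of several tests has tuples
as outcomes, and the weights multiply. Outcomes can be merged by stacking their
matrices, and then the weights add. The next lemma is a form of the embedding
technique of \cite{YS10}.

\begin{lemma}\label{lem:test}
Take a test of dimension $d$ with outcomes $acc$ and $rej$, and let $\kappa>0$
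satisfy $\kappa\|x\|^2(\|Y_{acc}\|^2+\|Y_{rej}\|^2)\le1$. There is a $4d$-state
\QR{} whose rounds accept and reject $a^n$ with probabilities $\kappa p_{acc}(n)$
and $\kappa p_{rej}(n)$.
\end{lemma}
\begin{proof}
Put $W_o=\sqrt\kappa\,\|x\|(Y_o^*Y_o)^{1/2}$. Use four groups of $d$ states:
nonhalting, restarting, accepting and rejecting. On $\cent$, prepare $x/\|x\|$ in
the first group. For a vector $v$ in that group, set
\[
\mathsf U_a v=\big(Dv,\,(I-D^*D)^{1/2}v,\,0,\,0\big),\qquad
\mathsf U_{\dollar}v=\big(0,\,(I-W_{acc}^2-W_{rej}^2)^{1/2}v,\,W_{acc}v,\,W_{rej}v\big).
\]
These maps are isometries, so they extend to unitary operators. \qed
\end{proof}

A \emph{two-way weighted automaton} with $b$ states assigns a $b\times b$ matrix to
each tape symbol and each move in $\{-1,0,1\}$, with no moves off the tape. On input
$w$, these form a block tridiagonal matrix $T_w$ acting on
$V_0\oplus\dots\oplus V_{|w|+1}$, where $V_j$ is spanned by the states on square
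$j$. For fixed $x,y\in V_0$, its \emph{value} is $y^T(I-T_w)^{-1}x$. Quotient
representations like the following go back to Anselmo and Bertoni \cite{AB94}.

\begin{lemma}\label{lem:det}
Let $\Delta(w)=\det(I-T_w)$ and $N(w)=\det(I-T_w+xy^T)-\Delta(w)$. Both are series
of dimension at most $2\cdot4^b$, and the value is $N(w)/\Delta(w)$ whenever
$\Delta(w)\ne0$.
\end{lemma}
\begin{proof}
The last assertion is the formula for the determinant of a rank-one perturbation.
For either determinant, let $c_j$ be the exterior product of the columns in block
$j$, and let $e_j$ be that of the basis of $V_j$. We want the coefficient of
$e_0\wedge\dots\wedge e_{|w|+1}$ in $c_0\wedge\dots\wedge c_{|w|+1}$. The factors
after $c_j$ do not involve $V_0,\dots,V_{j-1}$. So the only relevant part of
$c_0\wedge\dots\wedge c_j$ has the form $e_0\wedge\dots\wedge e_{j-1}\wedge\omega_j$,
with $\omega_j\in\bigwedge^b(V_j\oplus V_{j+1})$. Now $e_j\wedge\omega_{j+1}$ is the
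part of $\omega_j\wedge c_{j+1}$ that is divisible by $e_j$. Hence $\omega_{j+1}$ is
obtained from $\omega_j$ by a linear map that depends only on the symbol on square
$j+1$. Each determinant is therefore a series of dimension $\binom{2b}{b}\le4^b$. \qed
\end{proof}

A 2QCFA gives such an automaton, with $b$ bounded in terms of its size. The space
$V_j$ holds an unnormalized density matrix for each nonhalting classical state, and
each step is given an extra factor $z$. One more state collects the probability of
acceptance and carries it left to square $0$. The value is
\begin{equation}\label{eq:gen}
 \sum_{t\ge0}z^t\,\Pr[\text{$w$ is accepted at step $t$}].
\end{equation}
We have $\Delta(w)\neq0$ for $|z|<1$, since the evolution of the 2QCFA has bounded
powers and the carrying part is nilpotent. Rejection can be treated in the same way.

%-----------------------------------------------------------------------------%
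\section{Behavior of machines of fixed size}
%-----------------------------------------------------------------------------%

The bounds in this section depend on the number of states, but not on the transition
probabilities or amplitudes. This is what will allow us to apply them to whole
families.

\subsection{\PR{} and 2PFA}

We use the forest form of the Markov chain tree theorem
\cite[Chapter 6, \S3]{FW84}, \cite{PT18}. Let $R$ be a set of states of a finite
Markov chain that can be reached from every state. Choose a successor for each state
outside $R$, independently and according to the transition probabilities, and
condition on the absence of cycles. Then the element of $R$ to which the successors
lead from a state $q$ has the same distribution as the first element of $R$ visited
by the chain started in $q$. Tree formulas were applied to 2PFA's in \cite{DS90}.

\begin{theorem}\label{thm:normal}
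For every $k$ there is a $K$ with the following property. For each $k$-state 2PFA,
over any alphabet, there is a \PR{} with at most $K$ states that halts with
probability $1$, does so only on $\dollar$, and accepts every input with the same
probability as the 2PFA.
\end{theorem}
\begin{proof}
On a given input, let $R$ consist of the halting configurations and those from which
no halting configuration can be reached. Choose a random successor for every
nonhalting configuration. Call the choice \emph{proper} if the successors lead from
every configuration to $R$. Call it \emph{accepting} if they lead from the initial
configuration to an accepting one. The choices made inside $R$ affect neither event.
A proper choice has positive probability, since one may follow shortest paths to $R$.
By the tree theorem, the 2PFA accepts with probability
$\Pr[\text{accepting}\mid\text{proper}]$.

Label each square with its set of transitions of positive probability, and with the
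transitions chosen for its configurations. The labels come from a finite alphabet
that depends only on $k$. Both events are defined by reachability among $k$ vertices
per square, so they are monadic second-order properties of the string of labels. By
B\"uchi's theorem \cite{Bu60}, a deterministic automaton whose size is bounded in
terms of $k$ decides both.

The \PR{} draws the label of each square when it reads that square, and feeds it to
this automaton. On $\dollar$, it restarts if the choice is not proper. Otherwise, it
accepts if the choice is accepting, and rejects if it is not. \qed
\end{proof}

\subsection{Nonnegative sequences}

We show that a nonnegative sequence, read along a residue class of a fixed modulus,
is nearly log-convex. We then deduce that it consists of boundedly many nearly
geometric pieces.

\begin{lemma}\label{lem:convex}
For every $K$ and $\gamma>0$ there is an $n_0$ such that, with $M=K!$, every
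nonnegative sequence $f$ of dimension $K$ satisfies
\[
 f(n-M)f(n+M)\ge e^{-\gamma}f(n)^2\qquad(n\ge n_0).
\]
\end{lemma}
\begin{proof}
The number $f(n)=y^TA^nx$ is the total weight of the walks $v_0,\dots,v_n$ on $K$
vertices, where a walk has weight $x_{v_0}y_{v_n}\prod_iA_{v_{i+1}v_i}$. Write
$n=jM+s$ with $0\le s<M$. A \emph{pause} is an index $i<j$ with
$v_{iM}=v_{(i+1)M}$. Fix an integer $t_0\ge1$ and $\eta\in(0,1)$ such that
$\frac{t_0}{t_0+1}(1-\eta)^2\ge e^{-\gamma}$.

We first claim that, for $n$ large in terms of $K$ and $\gamma$, the walks with fewer
than $t_0$ pauses have total weight at most $\eta f(n)$. By a \emph{cycle}, we mean a
closed walk of positive length in which only the first vertex is repeated. There are
at most $H=(K+1)^K$ cycles, and their lengths divide $M$. Any $K$ consecutive steps
of a walk contain a cycle as a contiguous piece. So, for $n\ge K$, every walk contains
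at least $\beta n$ copies of some cycle $C$, where $\beta=1/(2KH)$.

Fix $C$ and such a walk, and cut the walk at its visits to the first vertex of $C$.
This gives an initial piece, a final piece and at most $n$ excursions, among which are
the copies of $C$. Permuting the excursions preserves the weight and the number of
copies. Apply a uniformly random permutation, and consider the first $G$ groups of
$2M$ consecutive excursions. If $\beta n\ge4MG$, then each group consists entirely of
copies of $C$ with probability at least $(\beta/2)^{2M}$, whatever the earlier groups
are. Such a group covers an interval $[iM,(i+1)M]$, and so yields a pause. Choose $G$
so that fewer than $t_0$ groups succeed with probability at most $\eta/H$. Summing over
the orbits of the permutations, and then over $C$, proves the claim.

Now put $B=A^M$, and view $f(jM+s)=(y^TA^s)B^jx$ as a sum over walks of length $j$ for
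$B$. Group these by the walk $\pi=(u_0,\dots,u_l)$ that remains when all self-loops are
deleted. Then
\[
 f(jM+s)=\sum_\pi c_\pi\,h_{j-l}(\pi).
\]
Here $c_\pi\ge0$ does not depend on $j$, and $h_t(\pi)$ is the sum of all monomials of
degree $t$ in the $l+1$ quantities $B_{u_0u_0},\dots,B_{u_lu_l}$, with $h_t=0$ for
$t<0$. The index $t=j-l$ is the number of pauses. If $X_0,\dots,X_l$ are independent
exponential random variables of mean $1$, then
$t!\,h_t(\pi)=\mathbb E\big[(\sum_iB_{u_iu_i}X_i)^t\big]$. The Cauchy--Schwarz
inequality therefore gives $h_{t-1}h_{t+1}\ge\frac t{t+1}h_t^2$. Applying it once
more, and using the claim, we get
\[
 \sqrt{f(n-M)f(n+M)}\ \ge\sum_{\pi:\ j-l\ge t_0}c_\pi
 \sqrt{h_{j-l-1}(\pi)\,h_{j-l+1}(\pi)}
 \ \ge\ \sqrt{\frac{t_0}{t_0+1}}\,(1-\eta)f(n).
\]
The lemma follows by squaring. \qed
\end{proof}

\begin{lemma}\label{lem:geometric}
For every $K$ and $\eta>0$ there are $n_0$ and $r$ with the following property. Let
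$f$ be a nonnegative sequence of dimension $K$, and let $P$ be the set of all
$n\ge n_0$ in one residue class modulo $M=K!$. Then either $f$ vanishes on $P$, or $f$
is positive on $P$, and $P$ can be divided into at most $r$ intervals, on each of
which $\ln(f(n+M)/f(n))$ varies by at most $\eta$.
\end{lemma}
\begin{proof}
Put $\delta=\eta/(20K^2)$, $T=\lceil\ln(2K)/\delta\rceil$ and $\gamma=\delta/(KT)$,
and take $n_0$ from Lemma \ref{lem:convex}. By that lemma, if $f$ is positive at one
point of $P$, then it is positive on all of $P$. Assume this. List its values on $P$
as $F(0),F(1),\dots$, and put $s(j)=\ln(F(j+1)/F(j))$. Then $s(j+1)\ge s(j)-\gamma$.
The sequence $F$ satisfies a recurrence whose roots $\lambda_1,\dots,\lambda_K$ are
the eigenvalues of $A^M$. Let $\Lambda=\{\ln|\lambda_i| \mid \lambda_i\ne0\}$. We
claim that
\begin{equation}\label{eq:window}
\text{if $KT$ consecutive values of $s$ lie in $[\alpha,\beta]$, then
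$[\alpha-\delta,\beta+\delta]$ meets $\Lambda$.}
\end{equation}
Suppose not, and let the values start at index $j_0$. Then some $p$ of the roots are
\emph{small}, with modulus below $e^{\alpha-\delta}$, and the others are \emph{large},
with modulus above $e^{\beta+\delta}$. Let $E$ be the shift by $T$. Since
$\prod_i(E-\lambda_i^T)F=0$, the sequence
\[
 \prod_{\lambda_i\text{ small}}(1-\lambda_i^TE^{-1})
 \prod_{\lambda_i\text{ large}}(1-\lambda_i^{-T}E)\,F
\]
vanishes at $j_0+pT$. Within $[j_0,j_0+KT]$, a shift back by $T$ multiplies $F$ by at
most $e^{-\alpha T}$, and a shift forward multiplies it by at most $e^{\beta T}$. So a
term of the expanded product that uses $l$ nontrivial factors has modulus at most
$e^{-\delta Tl}F(j_0+pT)$. This gives $1\le(1+e^{-\delta T})^K-1\le e^{1/2}-1$, which
is false, and (\ref{eq:window}) is proved.

Next, $s$ never falls more than $\rho=(4K+2)\delta$ below an earlier value. For
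suppose that $j<j'$ and $s(j')<s(j)-\rho$. The interval $[s(j')+\delta,s(j)]$ contains
a point $\ell$ at distance more than $2\delta$ from $\Lambda$. Let $i$ be the last
index before $j'$ with $s(i)\ge\ell$. Since $s$ falls by at most $\gamma$ per step, we
have $j'\ge i+KT$, and $s(i+1),\dots,s(i+KT)$ lie in $[\ell-\delta,\ell]$. This
contradicts (\ref{eq:window}).

Thus the nondecreasing sequence $s^*(j)=\max_{i\le j}s(i)$ satisfies
$s^*-\rho\le s\le s^*$. The closed $(\rho+\delta)$-neighborhood of $\Lambda$ has at
most $K$ components. While $s^*$ stays in one of them, $s$ varies by at most
$2K(\rho+\delta)+\rho\le\eta$. The complement has at most $K+1$ components, and by
(\ref{eq:window}), $s^*$ spends fewer than $KT$ steps in each. We make each of these
steps an interval by itself, and take $r=K+(K+1)KT$. \qed
\end{proof}

\subsection{Sequences over valued fields}

In the quantum case, cancellation is possible, and we measure the terms by a valuation.
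Let $\FF$ be an algebraically closed field with a valuation $\nu$ into an ordered
abelian group, with $\nu(0)=\infty$. Assume that the residue field has characteristic
zero. Garoufalidis \cite{Ga11} used the Skolem--Mahler--Lech theorem to show that the
degrees in a recurrent sequence of polynomials are eventually quasi-linear. We need
the following uniform statement of this kind.

\begin{lemma}\label{lem:valuation}
For every $K$ there is an $r$ with the following property. If $f:\NN\to\FF$ satisfies
a linear recurrence of order at most $K$, then $\NN$ can be partitioned into at most
$r$ sets, each $r$-simple, on each of which either $f$ vanishes or $\nu(f(n))$ has the
form $\alpha+n\beta$.
\end{lemma}
\begin{proof}
In this proof, ``bounded'' means bounded in terms of $K$. First let $h:\ZZ\to\FF$
satisfy a recurrence of order at most $K$, all of whose roots have valuation $0$. We
show that $\nu(h(n))$ is constant on the cells of the partition generated by boundedly
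many singletons and residue classes. We use induction on the number $p\le K$ of
distinct images $\mu_1,\dots,\mu_p$ of the roots in the residue field.

We may assume $h\ne0$. Divide $h$ by a term of least valuation among
$h(0),\dots,h(K-1)$. The characteristic polynomial is monic, has coefficients in the
valuation ring, and has a unit as its constant term. So all terms of $h$ now lie in the
valuation ring. Their images form a nonzero sequence $\bar h(n)=\sum_iP_i(n)\mu_i^n$ of
order at most $K$, where the $P_i$ are polynomials. We have $\nu(h(n))=0$ outside the
zero set of $\bar h$. By Lemma \ref{lem:schmidt}, this zero set is a union of at most
$Z(K)$ singletons and classes.

Let $s+m\ZZ$ be one of these classes. If the $\mu_i^m$ were distinct, then the identity
$\sum_iP_i(s+mj)\mu_i^s(\mu_i^m)^j=0$ for all $j$ would force every $P_i$ to vanish,
since the characteristic is zero. So two of them coincide. In particular, there is no
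such class if $p=1$. The sequence $j\mapsto h(s+mj)$ satisfies the recurrence whose
roots are the $m$th powers of the old ones, and these have fewer than $p$ images. We
apply the induction hypothesis to it, for each class. Singletons and classes in the
variable $j$ give singletons and classes in the variable $n$, and the induction is
complete.

Now consider $f$. Grouping its nonzero roots by valuation, we can write
$f(n)=\sum_i\theta_i^nh_i(n)$ for $n\ge K$. There are at most $K$ summands, the
$\nu(\theta_i)$ are distinct, and each $h_i$ is of the kind just treated. On a cell of
the common refinement of their partitions, each summand vanishes or has valuation
$\alpha_i+n\nu(\theta_i)$. Two of these affine functions agree for at most one $n$.
Split off these $n$, and all $n<K$, as singletons. For the remaining $n$, the valuation
of $f(n)$ is the least valuation of a summand. Each affine function is the least one on
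an interval, so boundedly many thresholds complete the partition. Finally, a singleton
is a Boolean combination of at most two thresholds. \qed
\end{proof}

%-----------------------------------------------------------------------------%
\section{Families with concise 2QFA's and 2PFA's}
%-----------------------------------------------------------------------------%

We can now prove the main characterizations, beginning with the quantum one.

\begin{theorem}\label{thm:quantum}
For a family $\mathcal F$ of unary languages, the following are equivalent.
\begin{enumerate}
\item $\mathcal F$ is strongly tunable for \QR's.
\item $\mathcal F$ is strongly tunable for 2QCFA's.
\item For some $r$, every member of $\mathcal F$ is $r$-simple.
\end{enumerate}
Every $r$-simple set is recognized with any error bound by a \QR{} with at most
$2^{r+2}$ states. Over any alphabet, condition 2 implies that, for some $r$, all
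sections of all members of $\mathcal F$ are $r$-simple.
\end{theorem}
\begin{proof}
Condition 1 implies condition 2 by the simulation recalled in Section 2.2.

Suppose that $L\subseteq\Sigma^*$ is recognized with every error bound by 2QCFA's of
size at most $k$. For each $i\ge3$, take such a machine with error bound $1/i$. Choose
$z<1$ so close to $1$ that, for all $|w|\le i$, the value (\ref{eq:gen}) is within
$2/i$ of $1$ if $w\in L$, and within $2/i$ of $0$ otherwise. Write this value as
$N_i/\Delta_i$ by Lemma \ref{lem:det}, and put $f_i=N_i$ and $g_i=\Delta_i-N_i$. These
are series of a dimension $K$ that depends only on $k$. For each fixed $w$, as
$i\to\infty$,
\begin{equation}\label{eq:limits}
 g_i(w)/f_i(w)\to0\ \text{ if }w\in L,\qquad f_i(w)/g_i(w)\to0\ \text{ if }w\notin L,
\end{equation}
where the denominators are nonzero for large $i$.

Let $\FF$ be the ultrapower of $\CC$ with respect to a nonprincipal ultrafilter on the
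indices $i$. It is algebraically closed. The classes of bounded sequences form a
valuation ring with residue field $\CC$, and sequences tending to $0$ lie in its maximal
ideal. Let $\nu$ be the associated valuation. Taking the classes of all matrix and vector
entries turns $(f_i)$ and $(g_i)$ into series $f$ and $g$ of dimension $K$ over $\FF$.
By (\ref{eq:limits}),
\[
 L=\{w \mid \nu(f(w))<\nu(g(w))\}.
\]
Apply Lemma \ref{lem:valuation} to $f(uv^nu')$ and $g(uv^nu')$. On each cell of the
common refinement, each side of the inequality is infinite or affine in $n$. So the
inequality holds on an initial or final segment of the cell, possibly empty. The section
is therefore $r$-simple, for an $r$ that depends only on $k$. This proves the last
assertion, and shows that condition 2 implies condition 3.

It remains to build the machines. We use tests of dimension $2$ that follow the
algorithms for $A_m$ and $B_m$ in \cite{YS10}. Let $0<\xi<1$ and $x=(1,1)^T$. For the
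threshold $n\le t$, take $D=\mathrm{diag}(\xi^2,1)$, and give the outcomes $yes$ and $no$
the amplitudes $\xi^{2n}$ and $\xi^{2t+1}$. For the class $n\equiv s\pmod m$, take
$D=\mathrm{diag}(\zeta,1)$ with $\zeta=e^{2\pi \mathrm{i}/m}$, and use the amplitudes
$\xi/m$ and $\zeta^n-\zeta^s$. The latter has modulus at least $4/m$ outside the class.

In both tests, the right outcome has positive weight, and the wrong one has at most
$\xi^2$ times that weight. In a product of $r$ tests, the wrong tuples together have at
most $(1+\xi^2)^r-1$ times the weight of the right tuple. Merge the tuples into $acc$ and
$rej$ according to the Boolean combination, take $\xi$ small, and apply Lemma
\ref{lem:test}. \qed
\end{proof}

\begin{theorem}\label{thm:classical}
For a family $\mathcal F$ of unary languages, the following are equivalent.
\begin{enumerate}
\item $\mathcal F$ is strongly tunable for \PR's.
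\item $\mathcal F$ is tunable for 2PFA's.
\item For some $r$, every member of $\mathcal F$ is $r$-elementary.
\end{enumerate}
Over any alphabet, condition 2 implies that, for some $r$, all sections of all members of
$\mathcal F$ are $r$-elementary.
\end{theorem}
\begin{proof}
A 2PFA can carry out a restart by walking left, so condition 1 implies condition 2.

Let $S$ be a section of a language recognized by a $k$-state 2PFA with error bound
$\epsilon$, and put $\eta=\ln\frac{1-\epsilon}\epsilon>0$. Let $f(n)$ and $g(n)$ be the
probabilities that a round of the machine of Theorem \ref{thm:normal} accepts and rejects
$uv^nu'$. These are nonnegative sequences of dimension $K$, and $f+g>0$. We have
$f\ge e^\eta g$ on $S$, and $g\ge e^\eta f$ outside $S$.

Take $n_0$, $r$ and $M$ from Lemma \ref{lem:geometric}, and consider the numbers
$n\ge n_0$ in one class modulo $M$. If $f$ or $g$ vanishes there, membership in $S$ is
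constant. Otherwise, they can be divided into at most $2r$ intervals, on each of which
\[
 d(n)=\ln\frac{f(n+M)}{g(n+M)}-\ln\frac{f(n)}{g(n)}
\]
varies by at most $2\eta$. If the step from $n$ to $n+M$ enters $S$, then $d(n)\ge2\eta$.
If it leaves $S$, then $d(n)\le-2\eta$. An interval cannot contain steps of both kinds.
Since the two kinds alternate, it contains at most one such step. Hence $S$ is a Boolean
combination of the $M$ classes modulo $M$ and at most $n_0+2rM$ thresholds. These numbers
depend only on $k$ and $\epsilon$. This proves the last assertion, and shows that
condition 2 implies condition 3.

Finally, let $S$ be $r$-elementary, with thresholds $t_1<\dots<t_l$, where $l\le r$.
Membership of $n$ is determined by $n\bmod r!$ and by $i(n)=|\{j \mid t_j<n\}|$. Let
$0<\xi<1$. On $\cent$, our \PR{} chooses $i\in\{0,\dots,l\}$ uniformly, and survives with
probability $\prod_{j\le i}\xi^{2t_j+1}$. It survives each letter with probability
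$\xi^{2(l-i)}$, while counting modulo $r!$. It restarts whenever it fails to survive. On
$\dollar$, it answers as if $i=i(n)$. Branch $i$ survives with probability $\xi^{e_i}$,
where
\[
 e_i=\sum_{j\le i}(2t_j+1)+2(l-i)n,\qquad e_i-e_{i-1}=2t_i+1-2n .
\]
So $e_i\ge e_{i(n)}+1$ for all $i\ne i(n)$, and the error is at most $r\xi$. The number of
states is bounded in terms of $r$ alone. \qed
\end{proof}

In particular, no infinite subfamily of $\{B_m\}$ is tunable for 2PFA's, whatever their
runtime. This extends to all \emph{group languages}, that is, regular languages whose
syntactic monoids are groups.

\begin{corollary}
Over a fixed alphabet, a family that is tunable for 2PFA's contains only finitely many
group languages.
\end{corollary}
\begin{proof}
The sections of a group language are purely periodic. If they are also $r$-elementary,
they have period $r!$. Hence the syntactic group has exponent dividing $r!$, and it has
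$|\Sigma|$ generators. By Zelmanov's solution of the restricted Burnside problem
\cite{Ze91}, the order of such a finite group is bounded in terms of $r$ and $|\Sigma|$. \qed
\end{proof}

It is natural to expect that ``strongly'' can be dropped from Theorem \ref{thm:quantum},
as in the classical case. It cannot, however small the fixed error bound is.

\begin{theorem}\label{thm:sidon}
For every $\epsilon$, there is a family of finite unary languages that are recognized with
error bound $\epsilon$ by $32$-state \QR's, and that is not strongly tunable for 2QCFA's.
\end{theorem}
\begin{proof}
Let $\xi>0$ be small in terms of $\epsilon$. For $m\ge1$, put
$S_m=\{qx^2+x \mid x\in\ZZ,\ |x|\le m\}$, where the integer $q>4m$ is large in terms of $m$
and $\xi$. Let $t=qm^2+m$, and
\[
 h(n)=(q/\pi)^2\sin^2(\pi n/q)-n/q .
\]
Write $n\le t$ as $qy+x$ with $|x|\le q/2$ and $0\le y\le m^2$. Then $n\in S_m$ if and
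only if $y=x^2$. If $|x|\le2m+2$, then $h(n)=x^2-y+o(1)$ as $q\to\infty$. Otherwise,
$h(n)\ge(2x/\pi)^2-m^2-1\ge1$. So, for large $q$, we have $|h|\le\xi^2$ on $S_m$, and
$|h|\ge\frac12$ on the rest of $\{0,\dots,t\}$.

The sequences $1$, $n$ and $e^{\pm2\pi \mathrm{i}n/q}$ are the coordinates of $D_0^nx_0$
for a $4\times4$ matrix $D_0$ and a vector $x_0$. Using $D_0/\|D_0\|$, we get a test whose
amplitudes for $yes$ and $no$ are in the ratio $\xi:h(n)$. Take its product with the test
for $n\le t$, and accept only when both outcomes are $yes$. Lemma \ref{lem:test} gives a
$32$-state machine with error $O(\xi^2)$.

Since $q>4m$, a nonzero difference $q(x^2-x'^2)+(x-x')$ of two elements of $S_m$ determines
$x-x'$ and $x^2-x'^2$, and hence both elements. Suppose that $S_m$ is $r$-simple. Then it is
a union of at most $2^r$ nonempty cells. Each consists of consecutive terms of an arithmetic
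progression, with at most $r$ residue classes removed. In terms of the index $j$ of the
progression, the removed terms are the zeros of a product of at most $r$ factors
$\zeta^j-\zeta^s$, with roots of unity $\zeta$. This product is a nonzero sequence of order
at most $2^r$ with nonzero roots, so it does not have $2^r$ consecutive zeros. Consecutive
elements of the cell thus have at most $2^r$ possible differences. No difference is repeated,
so the cell has at most $2^r+1$ elements. Therefore $2m+1\le2^r(2^r+1)$, and $r$ is unbounded
on the family. Apply Theorem \ref{thm:quantum}. \qed
\end{proof}

%-----------------------------------------------------------------------------%
\section{Efficient machines of constant size}
%-----------------------------------------------------------------------------%

The machines of Section 4 become slower as the thresholds and moduli grow. We now examine
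when one time bound can serve a whole family.

\subsection{Improved algorithms with one-sided error}

We use several rotations with random multipliers, an idea of Ambainis and Freivalds
\cite{AF98} (see also \cite{AN09}). Here their number is constant, and they are chosen to
separate short inputs better than long ones.

\begin{lemma}\label{lem:fast}
Let $d\ge4$ be an integer. Let $S$ be either the class $n\equiv s\pmod m$, with $0\le s<m$, or
the singleton $\{s\}$, in which case we put $m=s+1$. Let $b(n)=\min(n+1,m)^{-2/d}$. There is a
test of dimension $d+2$, with $\|x\|$, $\|Y_{yes}\|$ and $\|Y_{no}\|$ bounded in terms of $d$,
such that
\begin{align*}
 p_{yes}(n)&\ge b(n)^2/25,& p_{no}(n)&=0 &&(n\in S),\\
 p_{no}(n)&\ge b(n)^2/25,& p_{yes}(n)&\le50\,p_{no}(n) &&(n\notin S).
\end{align*}
\end{lemma}
\begin{proof}
Put $\theta=2/d$ and $\eta_n=(n+1)^{-\theta}/6$. We claim that there are
$a_1,\dots,a_d\in\ZZ_m$ such that, for each $n\ne s$ with $0\le n<m$, some $a_j(n-s)/m$ is at
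distance at least $\eta_n$ from $\ZZ$. Choose the $a_j$ independently and uniformly. If $n-s$
has order $l\ge2$ in $\ZZ_m$, then $a_j(n-s)/m$ is uniform on the multiples of $1/l$ modulo
$1$. Its distance from $\ZZ$ is less than $\eta_n$ with probability at most
$\max(1/l,3\eta_n)$. At most $l$ elements have order $l$, so the choice fails with probability
at most
\[
 \sum_{l\ge2}l^{1-d}+2^{-d}\sum_{n\ge0}(n+1)^{-2}<1 .
\]

Let $\zeta=e^{2\pi \mathrm{i}/m}$ and $u=(n+1)/(s+1)$. Take $x=(1,\dots,1)^T$ and
\[
 D=\mathrm{diag}\big(\zeta^{a_1},\dots,\zeta^{a_d},\,1,\,e^{-1/(s+1)}\big).
\]
The amplitude of $no$ has the coordinates $\zeta^{a_jn}-\zeta^{a_js}$ for $1\le j\le d$. In the
singleton case, it has the further coordinate $e^{-u}-e^{-1}$. It vanishes on $S$. If
$n\not\equiv s\pmod m$, then the claim, applied to $n\bmod m$, gives a coordinate of modulus at
least $\frac46b(n)$. Any other nonmember belongs to the singleton case and has $u\ge2$. The last
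coordinate then has modulus at least $e^{-1}-e^{-2}>\frac15$.

The amplitude of $yes$ has the two coordinates $m^{-\theta}$ and
$(s+1)^{-\theta}e^{-u}=(n+1)^{-\theta}u^\theta e^{-u}$. Both are at most $b(n)$, so
$p_{yes}(n)\le2b(n)^2$. A member of $S$ either is at least $m$, and then the first coordinate is
$b(n)$, or equals $s$, and then the second is $b(n)/e$. \qed
\end{proof}

Multiplying the weight of $yes$ by $\epsilon/50$ and applying Lemma \ref{lem:test}, we obtain the
following. For $C_m$, all input letters are treated alike.

\begin{corollary}\label{cor:BC}
For all $d\ge4$, $m$ and $\epsilon$, the languages $B_m$ and $C_m$ are recognized with one-sided
error bound $\epsilon$ by \QR's with $4d+8$ states and expected runtime
$O(\frac1\epsilon|w|\min(|w|,m)^{4/d})$ on nonempty inputs $w$. The implied constant depends only
on $d$.
\end{corollary}

Such a speedup is available for every unary family on which one-sided error is possible at all,
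even if the given machines have a quantum head and unbounded error.

\begin{theorem}\label{thm:onesided}
For a family $\mathcal F$ of unary languages, the following are equivalent.
\begin{enumerate}
\item For some $k$, each $L\in\mathcal F$ has a 2QCFA or \QReset{} of size at most $k$ whose
rejection probability is zero exactly on $L$.
\item For some $r$, every member of $\mathcal F$ is an $r$-union.
\item For every $\delta>0$, there are $k$ and $c$ such that each $L\in\mathcal F$ is recognized,
with any one-sided error bound $\epsilon$, by a \QR{} of size at most $k$ in expected time at most
$\frac c\epsilon(|w|+1)^{1+\delta}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly, condition 3 implies condition 1.

Assume condition 1. The zero roots of a recurrence of order $K$ affect only its first $K$ terms.
So, by Lemma \ref{lem:schmidt}, the zero set of a unary series of dimension $K$ in characteristic
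zero is an $r$-union, with $r$ depending only on $K$. For a 2QCFA, use (\ref{eq:gen}) with
rejection in place of acceptance, and regard $z$ as an indeterminate. By Lemma \ref{lem:det}, $L$
is the zero set of a series of bounded dimension over $\CC(z)$.

For a \QReset, fix a nonhalting state $q$ and a rejecting or reset state $q'$. Let $\alpha(t,j)$ be
the unnormalized amplitude of $q'$ on square $j$ at step $t$ of a round begun in $q$. Then
$\sum_{t,j}\alpha(t,j)z^tz'^j$ is the value of a two-way weighted automaton with $O(k)$ states over
$\CC(z,z')$. To see this, give each step the factor $z$. Let an extra state carry the amplitude of
$q'$ to square $0$, with the factor $z'$ per move. Replace the moves around the circular tape by
sweeps of weight $1$. The matrix $T_w$ is nilpotent at $z=0$, so $\Delta(w)\ne0$.

Hence the inputs on which a round begun in $q$ never reaches $q'$ form an $r$-union, with $r$
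bounded in terms of $k$. An input can be rejected if and only if some chain of possible rounds leads
from the initial state to a rejecting state. So $L$ is obtained from at most $k^2$ of these sets by
unions and intersections. An intersection of residue classes is a residue class or is empty, and
condition 2 follows.

Now let $L$ be an $r$-union, and fix $d\ge\max(4,4r/\delta)$. Take the tests of Lemma
\ref{lem:fast} for its singletons and classes. Add a test with outcomes $0,\dots,r$, which gives
weight $1$ to $\min(n,r)$ and weight $0$ to the rest. Its matrix is the direct sum of the nilpotent
shift of dimension $r$ and the scalar $1$. The shift provides the indicators of $n=0,\dots,r-1$, and
the amplitude of outcome $r$ is $1$ minus their sum.

Form the product of all these tests. A tuple is accepting if its last outcome is less than $r$ and
belongs to $L$, or if its last outcome is $r$ and another outcome is $yes$. All other tuples are
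rejecting. By Lemma \ref{lem:fast}, we have $p_{rej}=0$ on $L$, and $p_{acc}\le51^rp_{rej}$ outside
$L$. The right answer always has weight at least $25^{-r}(n+1)^{-\delta}$. Multiply the accepting
weight by $51^{-r}\epsilon$, and apply Lemma \ref{lem:test}, with a $\kappa$ that depends only on
$r$ and $d$. \qed
\end{proof}

\subsection{Lower bounds for machines with a classical head}

The exponent in Theorem \ref{thm:onesided} cannot be lowered to $1+o(1)$ for any infinite family.
To prove this, we combine Remscrim's transfer operators \cite{Re21} with the cutting argument of
Hennie \cite{He65}.

\begin{theorem}\label{thm:cut}
For every $k$ there is a $C$, and for every $k$ and $\epsilon$ there is a $c$, with the following
property. Suppose that two 2QCFA's of size at most $k$ recognize different languages with error bound
$\epsilon$, and let $w$ be a shortest word on which the languages differ. If both expected runtimes
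on $w$ are at most $\tau|w|$, where $\tau\ge1$, then $|w|\le(c\tau)^C$.
\end{theorem}
\begin{proof}
Let $n=|w|$. For $1\le j\le n$, boundary $j$ lies between squares $j$ and $j+1$. Call it
\emph{good} if the expected numbers of its crossings by the two machines add up to at most $4\tau$.
At least $n/2$ boundaries are good. Put $\mu=\frac12-\epsilon$, $h=\lceil8\tau/\mu\rceil$ and
$\eta=\mu/(2h+2)$.

For each machine, let $\Phi_j$ describe the computation to the left of boundary $j$. Its input is the
joint classical and quantum state in which the head enters square $j$ from the right, or a special
start signal. Its output is the state in which the head next enters square $j+1$, or a signal of
acceptance or rejection. The computation to the right is described by a similar map. We let these
maps pass on halting signals unchanged. They are positive and do not increase the trace, so they are
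contractions for the trace norm on Hermitian operators.

The pair of maps $\Phi_j$ of the two machines thus lies in the unit ball of a real normed space whose
dimension is at most some $C=C(k)$. This ball is covered by at most $(5/\eta)^C$ sets of diameter at
most $\eta$. If $n>2(5/\eta)^C$, there are good boundaries $i<j$ with $\|\Phi_i-\Phi_j\|\le\eta$ for
both machines. Let $w'$ be $w$ with the letters $i+1,\dots,j$ removed.

By Markov's inequality, each machine gives its correct answer on $w$, after at most $h$ crossings of
boundary $j$, with probability at least $1-\epsilon-\mu/2$. This probability is obtained by composing
at most $h+1$ copies of $\Phi_j$ with copies of the map for the right part. Passing to $w'$ replaces
$\Phi_j$ by $\Phi_i$, and changes it by at most $(h+1)\eta=\mu/2$. So each machine gives the same
answer on $w'$ with probability at least $\frac12>\epsilon$. Then the languages differ on the shorter
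word $w'$, a contradiction. Hence $n\le2(5/\eta)^C\le(c\tau)^C$. \qed
\end{proof}

\begin{corollary}
Fix $\Sigma$, $k$, $\epsilon$, and a time bound $O(|w|^{1+\delta})$ with $0\le\delta<1/C$. Then
2QCFA's of size at most $k$ recognize only finitely many languages within these bounds. Moreover,
2QCFA's of bounded size and fixed error bound for $B_m$ or $C_m$ need expected time
$m^{1+\Omega(1)}$ on $a^m$.
\end{corollary}
\begin{proof}
With $\tau=O(|w|^\delta)$, Theorem \ref{thm:cut} shows that any two of the languages differ on a word
of bounded length. For the second assertion, compare $B_m$ with the language containing only the empty
word, and $C_m$ with $\emptyset$. \qed
\end{proof}

For the remaining family of \cite{YS10}, the exponential runtime obtained there is necessary in the
model used there.

\begin{theorem}\label{thm:Am}
For every $k$ and $\epsilon$ there is a $\gamma>0$ such that, for all large $m$, every $k$-state
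\QR{} recognizing $A_m$ with error bound $\epsilon$ has expected runtime at least $e^{\gamma m}$ on
$a^{m+1}$.
\end{theorem}
\begin{proof}
Let $f(n)$ and $g(n)$ be the probabilities that a round accepts and rejects $a^n$. They are linear
functions of the nonhalting density matrix and of the two accumulated halting probabilities. So they
satisfy a common recurrence of order $K=k^2+2$, with roots in the closed unit disc.

If the theorem fails, there is a sequence of machines with $m\to\infty$ for which
\[
 \mu_m:=\max_{0\le j<K}(f+g)(m+1+j)\ge e^{-o(m)}.
\]
Pass to a subsequence along which the roots converge. Factor the characteristic polynomial into monic
polynomials $\chi_1\chi_2$, where the roots of $\chi_1$ tend to the unit circle, and those of
$\chi_2$ have modulus at most a fixed $\rho\in(0,1)$. Let $E$ be the unit shift. The sequences
$\chi_1(E)f$ and $\chi_1(E)g$ are bounded by $2^K$ and annihilated by $\chi_2(E)$. So they are
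$O(n^K\rho^n)$, uniformly in $m$.

Put $F_m(j)=f(m+1+j)/\mu_m$ and $G_m(j)=g(m+1+j)/\mu_m$. Then $\chi_1(E)F_m$ and $\chi_1(E)G_m$ tend
to $0$ at each $j\in\ZZ$. The values of $F_m$ and $G_m$ at $0\le j<K$ are at most $1$, and the
constant term of $\chi_1$ tends to $1$ in modulus. So their values at each fixed $j\in\ZZ$ are
bounded. Along a subsequence, they converge to sequences $F,G:\ZZ\to[0,\infty)$, not both zero, that
satisfy a recurrence with all roots on the unit circle. With $\lambda=\frac{1-\epsilon}\epsilon>1$, we
have $F(j)\ge\lambda G(j)$ for $j\le0$, and $G(j)\ge\lambda F(j)$ for $j>0$. Hence
\begin{equation}\label{eq:mean}
 \sum_{j=1}^J\big(F(-j)^2+G(j)^2\big)\ge\lambda^2\sum_{j=1}^J\big(F(j)^2+G(-j)^2\big).
\end{equation}
Consider any nonzero $H(j)=\sum_iP_i(j)\omega_i^j$ with distinct $\omega_i$ of modulus $1$. Let $l$ be
the largest degree of the $P_i$, and let $c_i$ be their coefficients of degree $l$. For either choice
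of sign,
\[
 \sum_{j=1}^J|H(\pm j)|^2=\frac{J^{2l+1}}{2l+1}\sum_i|c_i|^2+O(J^{2l}).
\]
So the two sums in (\ref{eq:mean}) are positive for large $J$, and their ratio tends to $1$. This is a
contradiction. \qed
\end{proof}

\subsection{A linear-time algorithm with a quantum head}

Over the alphabet $\{a,b,\#,\diamond\}$, let $w_0$ be the empty word, and let
\[
 w_{m}=w_{m-1}\,a^{2^{m-1}}\#\,b^{2^{m-1}}{\diamond}\qquad(m\ge1).
\]
We compare blocks by the timing method of \cite{KW97}. Blocks of geometrically increasing length were
used in \cite{SY14} to read information from a rotation angle.

\begin{theorem}\label{thm:linear}
There are constants $k$ and $c$ such that, for every $m\ge1$, the language $\{w_m\}$ is recognized with
error bound $\frac7{15}$ by a $k$-state 2KWQFA that halts within $c(|w|+1)$ steps on every input $w$.
It is also recognized with one-sided error bound $\epsilon$ by a \QReset{} with
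$O(\log\frac1\epsilon)$ states and worst-case runtime $O((|w|+1)\log\frac1\epsilon)$, where the
constants do not depend on $m$.
\end{theorem}
\begin{proof}
Write $|u|_\sigma$ for the number of occurrences of $\sigma$ in $u$. A word is one of the $w_i$ if and
only if
\begin{enumerate}
\item it belongs to $(a^*\#\,b^*\diamond)^*$,
\item each prefix $u$ ending in $\#$ has $|u|_a=2|u|_b+1$, and
\item each prefix $u$ ending in $\diamond$ has $|u|_a=|u|_b$.
\end{enumerate}
Condition 1 is regular, so a reversible deterministic two-way automaton checks it in linear time
\cite{KW97}.

For condition 2, use the states $(p,j)$ with $p\in\{1,2\}$ and $j\in\{0,1,2\}$. The head moves right on
entering $(p,0)$, and otherwise stays put. Set
\[
 \mathsf U_{\cent}\ket{q_0}=\tfrac1{\sqrt2}(\ket{1,0}+\ket{2,1}),\qquad
 \mathsf U_{\cent}\ket{2,1}=\ket{2,0}.
\]
The operator $\mathsf U_a$ exchanges $(1,0)$ and $(1,1)$. The operator $\mathsf U_b$ permutes
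$(2,0),(2,1),(2,2)$ cyclically. Both fix the other states, and $\mathsf U_\diamond$ is the identity.
With $\ket+=\frac1{\sqrt2}(\ket{1,0}+\ket{2,0})$ and a rejecting state $R$, set
\[
 \mathsf U_\#\ket{1,0}=\tfrac1{\sqrt2}(\ket++\ket R),\qquad
 \mathsf U_\#\ket{2,0}=\tfrac1{\sqrt2}(\ket+-\ket R).
\]
On $\dollar$, the states $(1,0)$ and $(2,0)$ go to two distinct accepting states. The specified columns
of each operator are orthonormal, so the operators extend to unitary ones.

On a prefix $u$, path 1 is delayed by $|u|_a$ steps, and path 2 by $2|u|_b+1$ steps. As long as
condition 2 holds, the paths reach each $\#$ together, and leave it in the state $\ket+$. At the first
$\#$ where it fails, they arrive at different times. Each then contributes $\frac14$ to the rejection
probability. There are no left moves, and the machine halts within $3(|w|+2)$ steps. Condition 3 is
checked in the same way, with the markers exchanged, no delay on $\cent$, and a delay of one step on $b$.

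A fourth machine rotates a qubit by $\pi/2^{m+1}$ on $\cent$ and on each $a$, and accepts with
probability $\sin^2((|w|_a+1)\pi/2^{m+1})$. Only this machine depends on $m$. Since $|w_i|_a=2^i-1$, it
accepts $w_i$ with probability $1$ if $i=m$, at most $\frac12$ if $i<m$, and $0$ if $i>m$.

Run the four machines on disjoint state sets, each with amplitude $\frac12$. None returns to its initial
configuration, so a new initial state can perform their first steps in superposition. The result accepts
$w_m$ with certainty, and rejects every other word with probability at least $\frac18$. Adding a branch
that rejects at once with probability $\frac7{15}$ gives the first assertion. For the second, omit this
branch, connect $O(\log\frac1\epsilon)$ copies by resets as in \cite{YS10}, and accept only if all of them
accept. \qed
\end{proof}

The minimal deterministic automaton for $\{w_m\}$ has more than $2^m$ states. So its size is not bounded by
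any function of the size, the error bound and the linear time bound of a 2KWQFA for the same language.

%-----------------------------------------------------------------------------%
\section{Concluding remarks}
%-----------------------------------------------------------------------------%

Over a unary alphabet, the thresholds and congruences behind the examples of \cite{YS10} generate every
strongly tunable family for machines with a classical head. Probabilistic machines can tune thresholds, and
quantum machines can tune moduli as well. Our characterizations do not cover larger alphabets, where we have
only necessary conditions. They also leave out quantum machines with one fixed two-sided error bound, which
can do more by Theorem \ref{thm:sidon}. We have not tried to optimize the dependence of $r$ on the size.

The following questions remain.
\begin{enumerate}
\item Which unary families are tunable, but not strongly tunable, for \QR's?
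\item Does Theorem \ref{thm:quantum} extend to machines with a quantum head, as Theorem \ref{thm:onesided}
does?
\item Does the lower bound of Theorem \ref{thm:Am} hold for 2QCFA's?
\end{enumerate}

\end{document}
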